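# Strictly monotonic breathing mode across the 1D to 3D crossover of a Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive interaction turns a one-dimensional (1D) Bose gas in a waveguide into a three-dimensional (3D) condensate. A recent experiment reported two possible plateaus of the breathing-mode frequency, joined by a universal crossover. We determine the shape of this crossover in zero-temperature hydrodynamics with the exact transverse Gross-Pitaevskii equation of state. We prove that the adiabatic index decreases strictly from 2 to 3/2 as the density grows. It follows that the breathing frequency is a strictly decreasing function of $\mu_{1D}/\hbar\omega_\perp$, running from $\sqrt3\,\omega_\parallel$ to $\sqrt{5/2}\,\omega_\parallel$. The curve has no flat part and no overshoot, and the frequency determines the interaction parameter uniquely. The proof covers every interaction strength and uses no model equation of state, sum rule or numerical input.

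## I. Introduction

Collective oscillations are a sensitive probe of the dimension of a quantum gas. In an elongated trap, the axial breathing mode has $\omega_B^2=3\omega_\parallel^2$ in the 1D mean-field regime and $\omega_B^2=\frac52\omega_\parallel^2$ in the 3D cigar regime [1,2]. Zhang *et al.* [3] drove a single gas between these regimes by changing its scattering length. Their data show two possible plateaus, at $\omega_B/\omega_\parallel=1.69$ and $1.57$. In between, data from different traps fall on one curve.

The intermediate regime has been treated numerically or through approximations. Menotti and Stringari [2] combined a numerical equation of state with a sum rule, which bounds $\omega_B$ from above. Fuchs, Leyronas and Combescot [4] solved the hydrodynamic equations for models close to the true equation of state. Interpolating and variational equations of state are also widely used [5,6]. These calculations suggest a monotonic crossover, but to our knowledge it has not been proved. The difficulty is that the slope of the curve depends on the third derivative of the transverse ground-state energy, which energy bounds do not control. A recent monotonicity theorem for the attractive transverse equation [7] concerns a derivative of lower order.

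Here we prove monotonicity for the exact hydrodynamic frequency throughout the crossover. The argument has two steps. First, we express the density derivative of the adiabatic index through the displacement of the transverse mass shells, and show that it is negative. Second, a comparison identity transfers this sign to the breathing frequency.

## II. Theoretical Setup

We use the model of Refs. [2,4]. It describes small oscillations at zero temperature, in mean-field theory, with $\omega_\parallel\ll\omega_\perp$ and with the local density approximation along the axis $z$. No approximation is made to the transverse kinetic energy.

Let $M$ be the atomic mass, $a_s>0$ the scattering length and $n_{1D}$ the line density. Define
$$s=M\omega_\perp r^2/\hbar,\qquad m=8a_sn_{1D}.$$
The transverse profile $n(s)$, with $\int_0^\infty n\,ds=1$, minimizes the energy per particle. In units of $\hbar\omega_\perp/2$ this energy is
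$$E=k+v+I,\qquad k=\int \frac{s\,n'^2}{n},\quad v=\int sn,\quad I=\frac m2\int n^2. \tag{1}$$
Integrals without limits run over $0<s<\infty$.

Let a dot denote $d/d\ln m$. Then $\dot E=I$, and the chemical potential in the same units is $\lambda=E+I$. Stationarity under dilations gives $v=k+I$, so that
$$E=2v,\qquad \lambda=3v-k. \tag{2}$$
The 1D pressure is $P=\hbar\omega_\perp n_{1D}I/2$, and the adiabatic index is
$$\Gamma=\frac{d\ln P}{d\ln n_{1D}}=1+\frac{\dot I}{I}. \tag{3}$$

We measure the local chemical potential $\mu$ from the transverse zero-point energy. In the trap, $\mu=\mu_0(1-\xi^2)$, where $\xi=z/Z$ and $M\omega_\parallel^2Z^2=2\mu_0$. As in Ref. [3], we label the cloud by
$$\eta=\mu_{1D}/\hbar\omega_\perp=2a_sn_{1D}(0).$$

For an axial displacement $U(z)$, the linearized continuity and Euler equations give
$$M(\omega^2-\omega_\parallel^2)\,n_{1D}U=-\partial_z(\Gamma P\,\partial_zU). \tag{4}$$
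Constant $U$ is the dipole mode. For the other modes, set
$$\zeta=\Gamma\partial_zU,\qquad \beta=1/\Gamma,\qquad \Lambda=\omega^2/\omega_\parallel^2-1,\qquad G=\frac{P}{2\mu_0n_{1D}}.$$
Since $dP=n_{1D}d\mu$, we have
$$G(\xi)=\int_{|\xi|}^1(1-\beta)\,t\,dt,\qquad \frac{P'}{P}=-\frac{\xi}{G}. \tag{5}$$
Dividing Eq. (4) by $n_{1D}$ and differentiating gives
$$-\frac{(PG\zeta')'}{P}+\zeta=-G\zeta''+\xi(2-\beta)\zeta'+\zeta=\Lambda\beta\zeta . \tag{6}$$
This is a Sturm-Liouville problem for solutions regular at $\xi=\pm1$. Its lowest eigenfunction is even and positive, and it is the breathing mode. The coefficients depend only on $\eta$.

## III. 1D to 3D crossover

Our first result concerns the equation of state.

**Theorem 1.** *For every $m>0$, $\dot\Gamma<0$. Moreover, $\Gamma\to2$ as $m\to0$ and $\Gamma\to3/2$ as $m\to\infty$.*

The proof is given in Appendices A–C. The theorem also has a meaning for transverse images. From $\dot v=I/2$ and $\dot\lambda=\Gamma I$,
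$$M\omega_\perp^2\,\frac{d\langle r^2\rangle}{d\mu}=\frac1\Gamma .$$
The mean-square transverse radius is therefore a strictly convex function of $\mu$.

Our main result concerns the breathing mode.

**Theorem 2.** *The ratio $\omega_B/\omega_\parallel$ is a strictly decreasing function of $\eta\in(0,\infty)$, with limits $\sqrt3$ and $\sqrt{5/2}$. If $\Gamma_0$ is the adiabatic index at the trap center, then*
$$\frac52<1+\Gamma_0<\frac{\omega_B^2}{\omega_\parallel^2}<3. \tag{7}$$

*Proof.* Consider two profiles $\beta_1<\beta_2<1$, both nonincreasing on $0<\xi<1$. Let $(\Lambda_j,\zeta_j)$ be their lowest eigenpairs, with $\zeta_j>0$.

The function $P_jG_j\zeta_j'$ vanishes at $\xi=0$ and $\xi=1$. Its derivative is $P_j(1-\Lambda_j\beta_j)\zeta_j$, which can change sign only from negative to positive. Hence $\zeta_j'\le0$, and also $(P_j\zeta_j)'\le0$.

Write $\delta\beta=\beta_2-\beta_1>0$ and $\delta G=G_2-G_1\le0$, so that $\delta G'=\xi\,\delta\beta$. Equation (6) for $\zeta_1$ can be rewritten as
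$$-\frac{(P_2G_2\zeta_1')'}{P_2}+\zeta_1-\Lambda_1\beta_2\zeta_1=-(\delta G\,\zeta_1')'-\Lambda_1\delta\beta\,\zeta_1 .$$
Multiply by $P_2\zeta_2$ and integrate by parts:
$$(\Lambda_2-\Lambda_1)\int_0^1P_2\beta_2\zeta_1\zeta_2=\int_0^1\delta G\,\zeta_1'(P_2\zeta_2)'-\Lambda_1\int_0^1P_2\,\delta\beta\,\zeta_1\zeta_2<0. \tag{8}$$

By Theorem 1, the physical $\beta(\xi)$ decreases with $\xi$ and increases strictly with $\eta$. Equation (8) therefore proves strict monotonicity.

A constant $\beta$ has $\zeta=1$ and $\Lambda=1/\beta$. Comparison with the constants $1/2$ and $1/\Gamma_0$ gives Eq. (7), and hence the limit $\eta\to0$.

For $\eta\to\infty$, the trial function $\zeta=1$ gives $\Lambda\le\int_0^1P/\int_0^1\beta P$. Here $\beta\to2/3$ pointwise, and Eq. (5) gives $(1-\xi^2)^3\le P(\xi)/P(0)\le1$. Thus $\Lambda\to3/2$. ∎

Within this model, the two plateaus are limits that are never reached. A measured value between them fixes $\eta$ uniquely.

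The initial slope follows from the known expansion [8]
$$\mu/\hbar\omega_\perp=2a_sn_{1D}-6\ln(4/3)(a_sn_{1D})^2+\dots$$
It gives $\beta=\frac12+\frac12\ln(4/3)\,\eta(1-\xi^2)+O(\eta^2)$. Equation (8), with $P\propto(1-\xi^2)^2$ at leading order, then yields
$$\omega_B^2/\omega_\parallel^2=3-\tfrac{12}{7}\ln(4/3)\,\eta+O(\eta^2).$$

The linear term alone lowers $\omega_B/\omega_\parallel$ to the reported value 1.69 at $\eta\approx0.3$. A shift of this size therefore needs no additional mechanism. In contrast, the reported value 1.57 lies below the range (7). If that difference is significant, it must come from effects outside the model.

## IV. Conclusions

We have proved that the adiabatic index and the breathing frequency of an elongated condensate decrease strictly through the whole interaction-driven crossover. The result holds for the exact transverse mean-field equation of state and the exact hydrodynamic eigenvalue.

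It does not cover finite temperature, atom loss or correlations beyond mean field. It also does not cover the rise toward $2\omega_\parallel$ at $\mu\lesssim\hbar\omega_\parallel$, where the local density approximation fails. In the limit where these effects are negligible, no flat interval or intermediate extremum can occur.

## Appendix A: Transverse density distribution

The minimizer of Eq. (1) is unique and positive [9], and it is nonincreasing by rearrangement. It depends smoothly on $m$ because the linearized operator is strictly positive. At large $s$ the nonlinear term is exponentially small, and
$$n=Cs^{(\lambda-2)/2}\exp(-s)\,[1+O(1/s)].$$
This standard expansion can be differentiated in $s$ and $m$. All boundary terms at infinity below therefore vanish.

Define
$$\rho=mn,\qquad p=-\frac{n'}{2n},\qquad q=p',\qquad \sigma=-\rho'=2p\rho,$$
$$W=\int_s^\infty n,\qquad A=\frac{mn^2}{2},\qquad R=\frac AW,\qquad x=\frac Iv,\qquad y=\frac{4vI}{m}.$$
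Then $\int W=v$, $\int A=I$ and $0<x<1$. In the appendices, a subscript 0 means $s=0$, and $\langle\cdot\rangle$ is the average with weight $W/v$.

The Gross-Pitaevskii equation and its derivative read
$$4p+4sq-4sp^2=\lambda-s-\rho, \tag{A1}$$
$$4(s^2\rho q)'=s\rho\,(\sigma+4p^2-1). \tag{A2}$$

### 1. Pointwise bounds

We first show that $q\ge0$. Suppose that $q<0$ on a maximal interval. The function $s^2\rho q$ vanishes at both ends, so its derivative must take a negative value and later a positive one. But on this interval
$$(\sigma+4p^2)'=q(2\rho+8p)-4p^2\rho<0,$$
which contradicts Eq. (A2).

Thus $n$ is log-concave. Also $p_0>0$, because $8q_0=\sigma_0+4p_0^2-1\ge0$. By log-concavity, $n(s+t)/n(s)$ is nonincreasing in $s$ for each $t>0$. Integrating over $t$ with weights $1$ and $t$ gives
$$W\le \frac n{n_0},\qquad \frac1v\int_s^\infty W\le\frac n{n_0}. \tag{A3}$$

Equation (A2) implies $\sigma(\sigma-1)=(8sp\rho q+4\rho p^2)'-8s\rho q^2$. Therefore
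$$\int_s^\infty\sigma^2\le\rho\,(1-4p^2). \tag{A4}$$
The left side is at least $2p\int_s^\infty\rho\sigma=p\rho^2$, so
$$p\rho\le1-4p^2. \tag{A5}$$

We deduce two bounds on $R=\rho^2/(2mW)$. The Cauchy-Schwarz inequality and Eq. (A4) give
$$\tfrac49\rho^3=\Big(\int_s^\infty\sigma\sqrt\rho\Big)^2\le\rho\,mW.$$
Next, Eq. (A5) gives $2p\le4/(4+\rho)$, so $mW=\int_0^\rho d\rho/(2p)\ge\rho+\rho^2/8$. Hence
$$R\le\frac98,\qquad R\le\frac{4\rho}{8+\rho}. \tag{A6}$$

### 2. Moments

Since $n=-W'$,
$$\langle R\rangle=x,\qquad \langle\sqrt R\rangle^2=\frac{2m}{9v^2}=\frac{8x}{9y}. \tag{A7}$$
In particular, $y\ge8/9$.

The uncertainty principle gives $kv\ge1$. An exponential trial profile in Eq. (1) gives $v^2\le1+m/4$. Using $k=v(1-x)$ and $m=4xv^2/y$, we obtain
$$1-\frac xy\le\frac1{v^2}\le1-x,\qquad \frac89\le y\le1. \tag{A8}$$

By Eq. (A3), $\int n^2\ge n_0\int nW=n_0/2$, so $\rho_0\le4I$.

At $s=0$, Eqs. (A1) and (A5) give $\rho_0=\lambda-4p_0$ and $\lambda p_0\le1$. Thus $\rho_0\ge\lambda-4/\lambda$. With $\lambda=v(2+x)$ and Eq. (A8), this becomes
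$$n_0v=\frac{y\rho_0}{4xv}\ge\frac{y\,(8+x)}{4(2+x)}. \tag{A9}$$

### 3. Variance of $R$

Let $\mathcal V=\langle R^2\rangle-x^2$. We need two bounds:
$$\mathcal V\le\frac{9x}{32}(5y-4)\quad\text{for }\tfrac38\le x\le\tfrac45, \tag{A10}$$
$$v^2\mathcal V\le\frac{9+8x}{16}\quad\text{for all }x. \tag{A11}$$

For the first bound, put $t=\sqrt{8R/9}\in[0,1]$. Then
$$t^4-\tfrac{11}4t^2+\tfrac94t-\tfrac12=(t-1)(t-\tfrac12)^2(t+2)\le0.$$
Average this inequality, using Eq. (A7) and $y^{-1/2}\ge1+(1-y)/2$. The result is
$$\begin{aligned}\mathcal V&\le\tfrac{81}{128}+\tfrac{99}{32}x-x^2-\tfrac{81}{32}\sqrt x-\tfrac{81}{64}\sqrt x\,(1-y)\\&=\tfrac9{32}x-(\sqrt x-\tfrac34)^2\big(x+\tfrac32\sqrt x-\tfrac98\big)-\tfrac{81}{64}\sqrt x\,(1-y).\end{aligned}$$
In the stated range, $x+\frac32\sqrt x>\frac98$ and $\sqrt x\ge10x/9$. This proves Eq. (A10).

For the second bound, set $\Delta=9vI-2m=9v^2(\langle R\rangle-\langle\sqrt R\rangle^2)$. Then
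$$\mathcal V\le\big\langle(R-\langle\sqrt R\rangle^2)^2\big\rangle\le\big(\sqrt{9/8}+\sqrt x\big)^2\frac{\Delta}{9v^2}\le\frac{(9+8x)\Delta}{36v^2}.$$
It remains to show that $\Delta<9/4$.

Multiplying Eq. (A1) by $\sigma$ and integrating gives $4\int\rho p^2=\lambda^2/2-8p_0^2-m$. Also $4\int s\rho p^2=mk$. With $J=4\int(\lambda-s)\rho p^2$ and Eq. (2), these relations give
$$3v\Delta=2J+16\lambda p_0^2-9vk^2+k^3. \tag{A12}$$
In $J$, substitute $\lambda-s$ from Eq. (A1) and use $\int(s\rho p^3)'=0$:
$$J=\int\sigma^2+8\int\rho p^3-8\int s\rho p^2q .$$
The last term is nonpositive, and the first is bounded by Eq. (A4). For the middle term, integration by parts and Eq. (A5) give
$$8\int\rho p^3=4p_0^2\rho_0+8\int p\rho\,q\le4p_0^2\rho_0+8\int_{p_0}^{1/2}(1-4p^2)\,dp .$$
Thus $J\le\rho_0+\frac83-8p_0+\frac{32}3p_0^3$. Since $\rho_0=\lambda-4p_0$, $\lambda p_0\le1$ and $p_0<1/2$, it follows that $2J+16\lambda p_0^2\le2\lambda+\frac{16}3$.

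Finally, use $1/v\le k\le v$ in Eq. (A12):
$$\Delta\le2+\frac{16}{9v}-\frac{10}{3v^2}\le2+\frac{32}{135}<\frac94 .$$

## Appendix B: Response to the interaction strength

We describe changes of the profile by moving its mass shells. This viewpoint is borrowed from optimal transport [10,11].

### 1. Expansion of the energy

Move the shell at $s$ to $S(s)$, where $S$ is increasing and $S(0)=0$. The new density is $nc$, with $c=1/S'$. At coupling $m\exp(t)$, one integration by parts turns Eq. (1) into
$$\mathcal E[S]=\int n\big[S(c'^2+2qc^2)+2pc+S\big]+\exp(t)\int Ac. \tag{B1}$$

Stationarity at $S=s$, $t=0$ gives
$$W-A=|n'|+4snq-2\int_s^\infty nq. \tag{B2}$$
Introduce the positive functional
$$[\![F]\!]=\int_0^\infty ds\,n(s)q(s)\int_0^s ds'\,F(s,s').$$
Equation (B2) then states that
$$\int(W-A)F=\int|n'|F+[\![4F(s)-2F(s')]\!]. \tag{B3}$$
Taking $F=1$ gives $k=n_0+2[\![1]\!]$.

Write the minimizing map as $S=s+tu+O(t^2)$, and let $e=u'$. The tail expansion of $n$ gives $u=O(\ln s)$ and $e\to0$ at infinity. Inside $[\![\cdot]\!]$ we abbreviate $a=e(s)$ and $b=e(s')$.

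The quadratic and cubic terms of $\mathcal E[s+u]$ at $t=0$ are
$$E_2=\int n(se'^2+6sqe^2-4que)+\int(|n'|+A)e^2,$$
$$E_3=\int n\big[(u-4se)e'^2+6que^2-8sqe^3\big]-\int(|n'|+A)e^3 .$$
Define
$$\mathcal D(f,g)=2\int snf'g'+4[\![(f(s)-f(s'))(g(s)-g(s'))]\!],\qquad \mathcal D=\mathcal D(e,e).$$
Eliminating $|n'|+A$ with Eq. (B2) gives
$$E_2=\tfrac12\mathcal D+\int We^2,$$
$$E_3=-\int We^3-\int n(4se-u)e'^2-2[\![(b+2a)(b-a)^2]\!].$$

Stationarity at first order in $t$ reads
$$\mathcal D(e,g)+2\int Weg=\int Ag \tag{B4}$$
for all smooth $g$ of polynomial growth.

As usual in variational perturbation theory, the higher corrections to $S$ drop out of the energy through order $t^3$. The energy at coupling $m\exp(t)$ is therefore
$$E+(\exp t-1)\Big(I-t\int Ae+t^2\int Ae^2\Big)+t^2E_2+t^3E_3+O(t^4).$$
Let $\bar e=I^{-1}\int Ae$. Since $2E_2=I\bar e$ by Eq. (B4),
$$\dot I=I(1-\bar e),\qquad \ddot I=I(1-3\bar e)+6\Big(\int Ae^2+E_3\Big).$$
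Now evaluate $\int Ae^2$ by Eq. (B4) with $g=e^2$. Equation (3) becomes $\Gamma=2-\bar e$, and
$$I\dot\Gamma=-I\bar e(1+\bar e)+6\int We^3+6\mathcal N, \tag{B5}$$
where
$$\mathcal N=\int nue'^2+2[\![b(b-a)^2]\!].$$

### 2. Bounds on the response

The pointwise form of Eq. (B4) is
$$-2(sne')'+4nq\int_0^s[e(s)-e(s')]\,ds'+4\int_s^\infty n(s')q(s')[e(s)-e(s')]\,ds'+2We=A .$$
At a global maximum of $e$, including one at $s=0$, the first three terms are nonnegative. At a global minimum they are nonpositive. Since $e\to0$ and $A>0$, it follows that $0\le e\le\hat e:=\frac12\sup R$. Consequently $0\le u/s\le\hat e$.

By Eq. (A6) and $\rho\le4I$,
$$\hat e\le\frac9{16},\qquad \hat e\le\frac{2I}{2+I}. \tag{B6}$$

Set $h=e-x/2$ and $\delta=\bar e-x/2$. Equation (B4) becomes
$$\mathcal D(h,g)+2\int Whg=\int(A-xW)g. \tag{B7}$$
The choices $g=1$ and $g=h$ give
$$\int Wh=0,\qquad I\delta=\int(A-xW)h=\mathcal D+2\int Wh^2\ge0. \tag{B8}$$

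## Appendix C: Monotonicity of the adiabatic index

### 1. Weak interaction, $x\le3/8$

The bounds on $e$ and $u/s$ give
$$6\int We^3+6\mathcal N\le3\hat e\Big(2\int We^2+\mathcal D\Big)=3\hat eI\bar e .$$
With $\bar e\ge x/2$, Eq. (B5) then yields $\dot\Gamma\le\bar e\,(3\hat e-1-x/2)$.

By Eq. (A8), $v^2\le64/37$, so $I\le8x/\sqrt{37}$. Equation (B6) gives
$$3\hat e-\frac x2\le\frac{24x}{\sqrt{37}+4x}-\frac x2\le\frac{18}{2\sqrt{37}+3}-\frac3{16}<1 .$$
The middle expression increases on $[0,3/8]$, and the last inequality is equivalent to $231^2<37\cdot38^2$. Since $\bar e>0$, we obtain $\dot\Gamma<0$.

### 2. Intermediate and strong interaction, $x\ge3/8$

Insert $e=x/2+h$ into Eq. (B5). Using Eq. (B8) and $I(1-x)=kx$, we find
$$I\dot\Gamma+I\delta^2=-\frac{kx^2}2+(7x-2)\int Wh^2+6\int Wh^3-(1+x)\mathcal D+6\mathcal N .$$
Equation (B7) with $g=3h^2$ gives
$$6\int Wh^3=3(1-x)\int Wh^2-3\int(W-A)h^2-3\mathcal D(e,e^2)+3x\mathcal D .$$
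Substitute this, and add the vanishing expression
$$\Big(2+\frac{3x}4\Big)\Big[\int(A-xW)h-\mathcal D-2\int Wh^2\Big].$$
The result is
$$\begin{aligned}I\dot\Gamma+I\delta^2={}&-\frac{kx^2}2+\Big(2+\frac{3x}4\Big)\int(A-xW)h-\Big(3-\frac{5x}2\Big)\int Wh^2-3\int(W-A)h^2\\&-\int sn\Big(6-\frac{5x}2+12e-\frac{6u}s\Big)e'^2-[\![(12-5x+12a)(b-a)^2]\!].\end{aligned}$$

Put $\alpha=7x/3$ and $F=\alpha h+3h^2$. By Eq. (B8), $\alpha\int(A-xW)h=-\alpha\int(W-A)h$. Applying Eq. (B3) to $F$ and to $k$ gives the exact decomposition
$$I\dot\Gamma=-I\delta^2-\frac{x^2n_0}2+T_1+T_2+T_3, \tag{C1}$$
where
$$\begin{aligned}T_1&=\Big(2-\frac{19x}{12}\Big)\int(A-xW)h-\Big(3-\frac{5x}2\Big)\int Wh^2,\\T_2&=[\![-4F(s)+2F(s')-(12-5x+12a)(b-a)^2-x^2]\!],\\T_3&=-\int|n'|F-\int sn\Big(6-\frac{5x}2+12e-\frac{6u}s\Big)e'^2 .\end{aligned}$$
We show that $T_1\le x^2n_0/3$, $T_2\le0$ and $T_3<x^2n_0/6$. Together these prove $\dot\Gamma<0$.

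**Bound on $T_1$.** Completing the square in $h$ gives
$$T_1\le\frac{(24-19x)^2}{288(6-5x)}\,v\mathcal V .$$
On $0<x<1$ we have
$$\begin{aligned}&2(13-8x)(6-5x)(8+x)-(24-19x)^2(2+x)\\&\qquad=(1-x)\big[96(1-x)^2-116x(1-x)+84x^2\big]+15x^3>0,\end{aligned}$$
because the quadratic form in brackets is positive definite. With Eq. (A9), this gives $T_1\le(13-8x)\,v^2\mathcal V n_0/(36y)$. It therefore suffices to prove
$$(13-8x)\,v^2\mathcal V\le12x^2y. \tag{C2}$$

For $3/8\le x\le4/5$, use Eq. (A10) and $v^2\le y/(y-x)$. Then Eq. (C2) follows from
$$3(13-8x)(5y-4)\le128x(y-x).$$
This inequality is linear in $y$, so we check the two endpoints.

- At $y=1$ it reads $(8x-3)(16x-13)\le0$, which holds.
- At $y=8/9$ it reads $288x^2-280x+39\le0$. This convex quadratic is negative at both $x=3/8$ and $x=4/5$.

For $x\ge4/5$, use Eq. (A11) and $y\ge8/9$. Then Eq. (C2) follows from
$$\frac{(13-8x)(9+8x)}{16}\le\frac{32x^2}3 .$$
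At $x=4/5$ the two sides are $6.3525$ and $512/75>6.8$. For larger $x$, the left side decreases and the right side increases.

**Bound on $T_2$.** With $C=5x-12a\le5$, the integrand equals
$$-6\Big(2a-b-\frac x9\Big)^2+C(b-a)^2-\frac{5x^2}{54}.$$
It is negative if $C\le0$. For $C>0$ there are three cases, since $a,b\ge0$.

- If $a\le x/9$ and $b\ge a$, then $|2a-b-x/9|\ge b-a$. The first two terms have a nonpositive sum.
- If $b<a\le x/9$, then $C(b-a)^2\le5x^3/81<5x^2/54$.
- If $a>x/9$, then $0<C<11x/3$. The maximum over $b$ of the first two terms is
$$\frac{C(11x/3-C)^2}{24(6-C)}\le\frac1{24}\cdot\frac{121x^2}{36}\cdot\frac{11x}{18}<\frac{5x^2}{54}.$$

Hence $T_2\le0$.

**Bound on $T_3$.** Let $\ell^2=\frac78(3+4x)$. Since $u/s\le9/16$,
$$6-\frac{5x}2+12e-\frac{6u}s\ge\ell^2+12h\ge\frac18 .$$
Define $\phi=\int_0^h\sqrt{\ell^2+12t}\,dt$. Then
$$\ell h\le\phi\le\ell h+4h^2/\ell .$$
The lower bound follows from convexity. The gap in the upper bound is $\ell^3w^2(w-1)^2/36$, where $w^2=1+12h/\ell^2$. Consequently
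$$T_3\le-\int|n'|\Big(\frac\alpha\ell\phi+\kappa h^2\Big)-\int sn\,\phi'^2,\qquad \kappa=3-\frac{4\alpha}{\ell^2}=\frac13+\frac8{3+4x}, \tag{C3}$$
where $\phi'=d\phi/ds$.

Let $Y=n-(n_0/v)\int_s^\infty W$. Equation (A3) and the bounds $n\le n_0$, $W\le1$ give $0\le Y\le ns/v$. Since $\int W\phi\ge\ell\int Wh=0$,
$$\int|n'|\phi=\frac{n_0}v\int W\phi+\int Y\phi'\ge-\Big(\int\frac{Y^2}{sn}\int sn\,\phi'^2\Big)^{1/2}. \tag{C4}$$
A nonincreasing probability density is a mixture of uniform densities on intervals $[0,L]$, so $\int s^2n\ge4v^2/3$. Using Eq. (A9) with $y\ge8/9$, we obtain
$$\int\frac{Y^2}{sn}\le\frac1v\int Y\le\frac1v-\frac{2n_0}3\le n_0B,\qquad B=\frac{22+23x}{6(8+x)} .$$

Set $\theta=-(\ell n_0)^{-1}\int|n'|\phi$. If $\theta\le0$, Eq. (C3) gives $T_3\le0$.

If $\theta>0$, Eq. (C4) gives $\int sn\phi'^2\ge n_0\ell^2\theta^2/B$. Also, $\ell h\le\phi$ and Jensen's inequality give $\int|n'|h^2\ge n_0\theta^2$. Thus
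$$T_3\le n_0\Big[\alpha\theta-\Big(\kappa+\frac{\ell^2}B\Big)\theta^2\Big]\le\frac{n_0\alpha^2}{4(\kappa+\ell^2/B)} .$$

The tangent to the convex function $\kappa$ at $x=1/2$ gives $\kappa\ge2.57-1.28x$. The identity
$$10(3+4x)(8+x)-(11+3x)(22+23x)=(1-x)(29x-2)\ge0$$
gives $\ell^2/B\ge\frac{21}{40}(11+3x)$. The sum $\kappa+\ell^2/B$ therefore exceeds $8.3>49/6$. Since $\alpha^2=49x^2/9$, we conclude that $T_3<x^2n_0/6$.

### 3. Limiting values

As $m\to0$, $I=my/(4v)\to0$. Equation (B6) then gives $\bar e\to0$, so $\Gamma\to2$.

As $m\to\infty$, the bounds $2m/9\le v^2\le1+m/4$ and $8/9\le y\le1$ keep $I/\sqrt m$ between two positive constants. The monotonic function $\Gamma-1=d\ln I/d\ln m$ must therefore tend to $1/2$. This completes the proof of Theorem 1. ∎
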